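\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,tikz,xspace}
\tikzset{bullet/.style={shape=circle,fill=black,inner sep=0pt,minimum size=0.35em}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diam}{diam}
\newcommand{\QHD}{\(\mathbb{Q}\)HD\xspace}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title[Tame QHD smoothings and difference sets]{Tame rational homology disk smoothings and cyclic difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

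\begin{abstract}
We study Wahl's conjecture on rational homology disk smoothings in every residue characteristic \(p\ne2,3\), including mixed characteristic. We consider singularities whose index \(m\) is invertible in the residue field and whose class group has order \(m^2\). We prove that the resolution graph then has at most two nodes, and that a second node produces a cyclic difference set whose order is a power of \(p\). Conversely, we construct smoothings from difference sets. Singer's difference sets give infinitely many graphs with two nodes for each \(p\ge5\).
\end{abstract}

\maketitle

\section{Introduction}

Let \((X,0)\) be a rational surface singularity over an algebraically closed field \(k\) of characteristic \(p\ne2,3\), where \(p=0\) is allowed. Let \(\Gamma\) be its minimal resolution graph, \(s\) the number of vertices, and \(K\) the canonical cycle. Let \(V\) be a complete discrete valuation ring with residue field \(k\). A \emph{smoothing} over \(V\) is a flat \(V\)-scheme \(\mathcal X\) of finite type, smooth away from one point \(0\), whose special fiber has the same completion at \(0\) as \(X\). It is \emph{\(\mathbb Q\)-Gorenstein} if every reflexive power \(\omega_{\mathcal X/V}^{[j]}\) restricts to \(\omega_X^{[j]}\). We call it a \emph{rational homology disk smoothing}, or \QHD smoothing, if moreover \(K^2+s=0\). Over \(\mathbb C\), the number \(K^2+s\) is the Milnor number of a \(\mathbb Q\)-Gorenstein smoothing~\cite{LW}. Our definition therefore agrees with the topological one by \cite[Corollary~1.4]{BPSS} or \cite[Theorem~10.1]{PS}.

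The complex case is now settled. Stipsicz--Szab\'o--Wahl~\cite{SSW} used Donaldson's theorem to confine \(\Gamma\) to seven classes of trees, and Bhupal--Stipsicz~\cite{BS} determined the star-shaped graphs that occur. Wahl~\cite{Wahl} conjectured that there are no further examples. Beke--Park--Shin--Stipsicz~\cite{BPSS} proved this by showing that \(\Gamma\) has at most one \emph{node}, that is, at most one vertex of valency at least three. Park--Shin~\cite{PS} gave a second proof. The argument of \cite{BPSS} rests on Donaldson's theorem and on the comparison of logarithmic de Rham complexes with local systems. Neither tool applies to the reduction of a surface modulo a prime.

We give a different argument, which identifies an arithmetic obstruction to a second node. Let \(m\) be the index of \(X\). We say that \(X\) is \emph{tame} if \(m\ne0\) in \(k\), and \emph{primitive} if the class group of its complete local ring has order \(m^2\). The cyclic quotient singularities \(\frac1{m^2}(1,ma-1)\) are primitive. There are also primitive graphs with arbitrarily many nodes that satisfy all the lattice conditions of Section~\ref{sec:lattice}.

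Let \(d\) be invertible in \(k\), and let \(\bmu_d\subset k\) be the group of \(d\)-th roots of unity. A subset \(I\subset\bmu_d\) is a \emph{difference set of order \(e\)} if \(|I\setminus\zeta I|=e\) for all \(\zeta\in\bmu_d\setminus\{1\}\). We call it \emph{lacunary} if
\[
 \prod_{t\in I}(T-t)=T^{|I|}+(\text{terms of degree at most }|I|-e).
\]
In Subsection~\ref{subsec:graphs} we define a graph \(\Gamma(n,d,e)\) with exactly two nodes, for \(n\in\{1,2,3,6\}\) and coprime integers \(d\) and \(e\ge2\) with \(nd>6e\).

\begin{theorem}\label{thm:main}
Let \((X,0)\) be a tame primitive singularity with a \QHD smoothing over some \(V\), and suppose that \(\Gamma\) has at least two nodes. Then \(\Gamma=\Gamma(n,d,e)\) with \(m=nd\), and \(\bmu_d\) contains a lacunary difference set of order \(e\). Moreover, \(p>0\) and \(e\) is a power of \(p\).
\end{theorem}

\begin{corollary}\label{cor:wahl}
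A tame primitive singularity with a \QHD smoothing has at most two nodes. It has at most one node if \(p=0\) or \(m\le6p\).
\end{corollary}

The condition on difference sets is also sufficient, in the following range.

\begin{theorem}\label{thm:existence}
Suppose that \(\bmu_d\) contains a lacunary difference set of order \(e\ge2\), and that \(d\ge7e\). If \(p\in\mathfrak m_V^e\), then there is a tame primitive singularity with graph \(\Gamma(1,d,e)\) that has a \QHD smoothing over \(V\).
\end{theorem}

The hypothesis on \(V\) holds for \(k[[c]]\) and for \(W(k)[p^{1/e}]\). In the second case the generic fiber has characteristic zero.

\begin{corollary}\label{cor:singer}
Let \(p\ge5\), let \(q\ge7\) be a power of \(p\), and let \(r\ge2\). Then
\[
 \Gamma\Bigl(1,\frac{q^{r+1}-1}{q-1},q^{r-1}\Bigr)
\]
is the graph of a tame primitive singularity with a \QHD smoothing, both in equal and in mixed characteristic.
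\end{corollary}

Figure~\ref{fig:plane} shows the graph for \(r=2\).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\node[bullet] (a) at (0,0) [label=below:\(-2\)] {};
\node[bullet] (b) at (1,0) [label=below:\(-2\)] {};
\node[bullet] (b1) at (1,1) [label=left:\(-3\)] {};
\node[draw] (c) at (2.5,0) {\(A_{q-6}\)};
\node[bullet] (d) at (4,0) [label=below:\(-(q+1)\)] {};
\node[bullet] (e) at (5.5,0) [label=below:\(-2\)] {};
\node[draw] (e1) at (5.5,1) {\(A_{q-1}\)};
\node[draw] (f) at (7,0) {\(A_{q-1}\)};
\node[bullet] (g) at (8.5,0) [label=below:\(-(q+2)\)] {};
\draw (a)--(b)--(c)--(d)--(e)--(f)--(g) (b)--(b1) (e)--(e1);
\end{tikzpicture}
\caption{The graph \(\Gamma(1,q^2+q+1,q)\). A box \(A_j\) stands for a chain of \(j\) vertices of weight \(-2\).}
\label{fig:plane}
\end{figure}

\begin{remark*}
These results fall short of a classification in all characteristics. We do not treat wild or imprimitive singularities, or \(p=2,3\). We also leave open the existence of smoothings for \(n>1\) and for \(6e<d<7e\), and the classification of lacunary difference sets. Over \(\mathbb C\), Theorem~\ref{thm:main} is a special case of \cite[Theorem~1.1]{BPSS}, and only its proof is new.
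\end{remark*}

Several ideas used here have precedents. Canedo--Urz\'ua~\cite{CU}, extending work of Kawamata~\cite{Kawamata}, study \QHD degenerations of complex elliptic surfaces. Lemma~\ref{lem:RR} is an algebraic counterpart of the unit cube condition of Greene--Jabuka~\cite{GJ}. For sandwiched singularities, de Jong--van Straten~\cite{dJvS} relate Milnor number zero to square incidence matrices, which already suggests a role for finite geometries.

\subsection{Outline of the proof}

In Section~\ref{sec:lattice} we replace Donaldson's theorem by Riemann--Roch and a theorem of Elkies, and we reduce to graphs obtained by blowing up a cuspidal fiber. In Section~\ref{sec:curves} an anticanonical section turns the index-one cover of \(\mathcal X\) into a family of genus one curves with \(m\) disjoint sections. Their differences are integral points of an elliptic curve over \(V[[w]]\). The orders of vanishing of their \(x\)-coordinates on the special fiber record the nodes of \(\Gamma\).

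Section~\ref{sec:discs} contains the main step. We show that the zeros of the relevant \(x\)-coordinates all lie in one nonarchimedean disc, on which the elliptic curve has multiplicative reduction. This forces the orders to be equal, so there are at most two nodes. On that disc the points reduce to rational functions with values in \(\mathbb G_m\), and their divisors give the difference set. Section~\ref{sec:construction} reverses this process with Tate's uniformization, and Section~\ref{sec:proofs} completes the proofs.

\section{The lattice of the resolution}\label{sec:lattice}

Let \(\Lambda\) be the lattice spanned by the exceptional curves \(E_v\). Since \(X\) is rational, its class group is \(\Lambda^*/\Lambda\)~\cite{Lipman}, and \(m\) is the order of \(K\) in this group.

\subsection{Riemann--Roch for canonical powers}

\begin{lemma}\label{lem:RR}
If \(X\) has a \(\mathbb Q\)-Gorenstein smoothing, then for every integer \(j\)
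\[
 \max\{l(l-K):l\in jK+\Lambda\}=0.
\]
\end{lemma}

\begin{proof}
Write \(2\delta(j)\) for this maximum. Take a projective closure \(\mathcal W\) over \(V\) of an affine neighborhood of \(0\). After blowing up in the boundary, we may assume that \(\omega_{\mathcal X/V}\) extends to a sheaf \(\mathcal L\) that is invertible away from \(0\). Let \(W\) be the special fiber. The sheaves \(\mathcal L^{[j]}\) are flat over \(V\) and are powers of a line bundle on the generic fiber. Hence \(\chi(W,\mathcal L^{[j]}|_W)\) is a polynomial in \(j\).

Let \(W'\to W\) be the minimal resolution of the point \(0\). Extend \(\mathcal L|_{W\setminus0}\) to a line bundle \(\mathcal L'\) equal to the canonical bundle near the exceptional curves. For \(Z\in\Lambda\) and \(l=jK+Z\),
\[
 \chi(\mathcal L'^{\,j}(Z))=\chi(\mathcal L'^{\,j})-\tfrac12j(j-1)K^2+\tfrac12l(l-K).
\]
The direct image of \(\mathcal L'^{\,j}(Z)\) has finite colength in \(\mathcal L^{[j]}|_W\), so the left side is at most \(\chi(W,\mathcal L^{[j]}|_W)\). Equality holds for the pullback of \(\mathcal L^{[j]}|_W\) modulo torsion, which by rationality is invertible and has no higher direct image. Thus \(\delta(j)\) is a polynomial in \(j\). It is also periodic, and \(\delta(0)=0\) because \(\chi(\mathcal O_{W'})=\chi(\mathcal O_W)\).
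\end{proof}

Now suppose that \(X\) is primitive and has a \QHD smoothing. Since \(K^2=-s\), the lattice \(\Lambda'=\Lambda+\mathbb ZK\) is integral. It is unimodular, and \(K\) is characteristic. By Lemma~\ref{lem:RR}, each characteristic vector \(K-2l\) has square at most \(-s\). Elkies~\cite{Elkies} proved that the diagonal lattice is the only negative definite unimodular lattice of rank \(s\) with this property. So \(\Lambda\) embeds in the diagonal lattice of the same rank, with \(K\) equal to the sum of the basis vectors.

The minimal trees with such an embedding are classified by a purely combinatorial theorem of Stipsicz--Szab\'o--Wahl~\cite[Theorem~1.8]{SSW}. Those with at least two nodes belong to the classes \(\mathcal A\), \(\mathcal B\), \(\mathcal C\), which we now recall.

\subsection{Graph constructions}\label{subsec:graphs}

Start with a vertex \(C\) of weight \(-1\) joined to three leaves of weights \((-3,-3,-3)\), \((-4,-4,-2)\), or \((-6,-3,-2)\). Repeatedly blow up either the unique \((-1)\)-vertex, an operation denoted (B-1), or an edge incident to it, denoted (B-2). Call the result \(\Gamma'\) and its \((-1)\)-vertex \(E\). Finally change the weight of \(E\) to \(-h\), where \(h=4,3,2\) for the classes \(\mathcal A,\mathcal B,\mathcal C\), respectively.

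The form of \(\Gamma'\) is negative semidefinite. Let \(\Phi\) be the positive generator of its radical, and let \(N\) be the coefficient of \(E\) in \(\Phi\). Assign to each vertex an integer \(b_v\) as follows. Put \(b_C=1\), and put \(b_v=0\) on the three initial leaves. The new vertex receives \(b_v-1\) when (B-1) is applied to \(v\), and \(b_v+b_{v'}\) when (B-2) is applied to the edge \(vv'\). Then
\[
 Z=\sum_v(b_v+1)E_v
\]
is an anticanonical cycle on \(\Gamma'\). Put \(b=b_E\). On \(\G\) we abbreviate nothing further, and simply note that for the graph \(\Gamma\) the cycles \(\Phi\) and \(K+Z\) are orthogonal to all vertices other than \(E\), and
\begin{equation}\label{eq:PhiZ}
 \Phi E=-(h-1)N,\qquad (K+Z)E=-(h-1)b.
\end{equation}

\begin{proposition}\label{prop:graph}
If \(X\) is primitive, has a \QHD smoothing, and has at least two nodes, then \(\Gamma\) belongs to \(\mathcal C\), with \(N=m\) and \(b=1\). Conversely, a singularity whose graph belongs to \(\mathcal C\) and has \(b=1\) is rational and primitive of index \(N\), and it satisfies \(K^2+s=0\).
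\end{proposition}

\begin{proof}
By \eqref{eq:PhiZ}, \(K+Z=b\Phi/N\), so \(m\) divides \(N\). The vertices other than \(E\) span a sublattice of index \(N\) in the lattice of \(\Gamma'\) modulo its radical. Hence
\[
 |\det\Gamma|=(h-1)\,|\det(\Gamma'\setminus E)|\ge(h-1)N^2.
\]
Primitivity gives \(h=2\) and \(N=m\).

Let \(\Gamma\) now be any graph in \(\mathcal C\), and attach a \((-1)\)-vertex \(G\) to \(E\). The result is the graph of the total transform \(\Phi+NG\) of a cuspidal rational curve \(F\), with \(F^2=0\), under \(s\) blow-ups. Let \(\mathbf e_1,\dots,\mathbf e_s\) be the total exceptional classes. Sending \(F\) to zero embeds \(\Lambda\) in \(\mathbb Z^s=\bigoplus\mathbb Z\mathbf e_i\), with \(K=\sum\mathbf e_i\). Let \(a_i\) be the coefficient of \(G\) in \(\mathbf e_i\). Then \(\mathbf e_i\mapsto a_i\) identifies \(\mathbb Z^s/\Lambda\) with \(\mathbb Z/N\). Comparing coefficients of \(G\) in \(Z+bG=F-\sum\mathbf e_i\) gives
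\[
 \sum_i a_i=N-b.
\]
Since \(a_s=1\) and \(a_i\le\sum_{j>i}a_j\) for \(i<s\), the subset sums of the \(a_i\) are all the integers from \(0\) to \(N-b\). For \(l=\sum l_i\mathbf e_i\) we have \(l(l-K)=\sum l_i(1-l_i)\le0\), with equality exactly when all \(l_i\) lie in \(\{0,1\}\).

Under the hypotheses of the first assertion, \(K\) generates \(\mathbb Z^s/\Lambda\). By Lemma~\ref{lem:RR}, every residue modulo \(N\) is then a subset sum, so \(b\le1\). If \(b\le0\), then \(N\) is a subset sum, and some nonzero \(l\in\Lambda\) has \(l(l-K)=0\). Write \(l=l_+-l_-\), with effective cycles having no common component. Then
\[
 l(l-K)=l_+(l_+-K)+l_-(l_-+K)-2l_+l_-.
\]
This is negative, because \(K\) is nef and \(X\) is rational. Hence \(b=1\).

Conversely, if \(b=1\), then \(l(l-K)<0\) for every nonzero \(l\in\Lambda\). Artin's criterion~\cite{Artin} gives rationality. The class of \(K\) is \(-1\in\mathbb Z/N\), and \(|\det\Gamma|=N^2\). The remaining assertions follow.
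\end{proof}

Applying (B-1) and then (B-2) preserves the condition \(b=1\). These graphs therefore have arbitrarily many nodes.

Let \(\Gamma\in\mathcal C\) have \(b=1\) and at least two nodes. If the first operation is (B-2), let \(L\) be the leaf on the edge that is blown up. If it is (B-1), let \(L\) be the new vertex. In the latter case the next operation is (B-2), since otherwise all later values of \(b_v\) would be negative. In both cases the remaining blow-ups lie over the point \(C\cap L\). The coefficient of \(C\) in \(\Phi\) is \(6\). We denote the coefficient of \(L\) by \(n\in\{1,2,3,6\}\).

We can now define \(\Gamma(n,d,e)\). Take the vertex \(L\) with coefficient \(n\). Perform the operations (B-2) that produce the toric divisor on which local equations of \(C\) and \(L\) vanish to orders \(e\) and \(d-6e/n\). Its value of \(b_v\) is \(e\). Then perform (B-1) \(e-1\) times, and change the weight of the last vertex to \(-2\). This graph has two nodes, \(b=1\), and \(N=nd\).

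\section{A family of genus one curves}\label{sec:curves}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:main}, and we complete \(\mathcal X\) at \(0\). A bar denotes reduction modulo \(\mathfrak m_V\). We identify the \(m\)-th roots of unity in \(V\) and in \(k\).

\subsection{The index-one cover}\label{subsec:cover}

Let \(G\) be a curve germ on the resolution that is transverse to \(E\) at a general point. By \eqref{eq:PhiZ} and rationality, there is a meromorphic two-form \(\omega_0\) with divisor \(-Z-G\). Thus \(G\) is an anticanonical divisor on \(X\). Lift the corresponding section to \(\omega_{\mathcal X/V}^{[-1]}\).

Let \(\widetilde{\mathcal X}\to\mathcal X\) be the index-one cover. It is Gorenstein, its special fiber is the index-one cover \(\widetilde X\) of \(X\), and \(\bmu_m\) acts freely away from the closed point. The lifted section becomes a function \(w\) with \(\zeta^*w=\zeta w\). Put \(u=w^m\). The map \(\widetilde{\mathcal X}\to\Spec V[[w]]\) is flat, and its closed fiber is the reduced Gorenstein curve \(\widetilde G\) lying over \(G\).

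On the resolution of \(X\), the divisor of \(u\) is \(\Phi+mG\). Both multiplicities at the point \(G\cap E\) equal \(m\), so \(\widetilde G\) has \(m\) branches, permuted freely by \(\bmu_m\). Its dualizing sheaf is generated by the residue of \(\omega_0\). This form is invariant and has a pole of order \(b+1=2\) on each branch. Hence the \(\delta\)-invariant of \(\widetilde G\) is \(m\).

Complete one branch to a projective line, and complete the others by applying \(\bmu_m\). We obtain a proper curve \(\mathcal E_0\) of arithmetic genus one with trivial dualizing sheaf. The given deformation of \(\widetilde G\) extends equivariantly to \(\mathcal E_0\). Indeed, it is formally trivial along one punctured branch, so we may glue in a trivial family of affine lines there and transport the gluing by \(\bmu_m\). Grothendieck's existence theorem gives a flat projective family
\[
 \mathcal E\to\Spec V[[w]]
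\]
with an action of \(\bmu_m\). It has disjoint sections \(\sigma_\zeta(w)=\zeta^{-1}\sigma_1(\zeta w)\), for \(\zeta\in\bmu_m\), one through each component of \(\mathcal E_0\). The relative dualizing sheaf has a generator \(\eta\). We may take \(\eta\) invariant, because the residue of \(\omega_0\) is invariant.

For \(j\ge1\) we have \(H^1(\mathcal E_0,\mathcal O(j\sigma_{\zeta'}))=0\). The usual construction therefore gives functions \(x,y\), regular off \(\sigma_{\zeta'}\), with \(\eta=dx/2y\) and
\begin{equation}\label{eq:weierstrass}
 y^2=x^3+Ax+B.
\end{equation}
The coefficients depend only on the generic fiber and on \(\eta\), so they lie in \(V[[u]]\). For \(\zeta\ne\zeta'\), the values of \(x\) and \(y\) on \(\sigma_\zeta\) give a point
\[
 P_{\zeta,\zeta'}=\sigma_\zeta-\sigma_{\zeta'}
\]
of \eqref{eq:weierstrass} with coordinates in \(V[[w]]\). These coordinates lie in the maximal ideal, because the component of \(\mathcal E_0\) meeting \(\sigma_\zeta\) is contracted to the cusp. We have
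\begin{equation}\label{eq:equivariance}
 P_{\zeta t,\zeta't}(w)=P_{\zeta,\zeta'}(tw)\qquad(t\in\bmu_m).
\end{equation}
Write \(x_\zeta\) for the \(x\)-coordinate of \(P_{\zeta,1}\).

\begin{lemma}\label{lem:nonzero}
We have \((A(0),B(0))\ne(0,0)\).
\end{lemma}

\begin{proof}
Consider the fiber of \(\mathcal E\) over the geometric generic point of \(\{w=0\}\). It is a reduced curve of genus one with trivial dualizing sheaf. By Smyth~\cite[Lemma~3.3]{Smyth}, it is smooth, or a cycle of rational curves, or it has exactly one singular point. In the first two cases its Weierstrass model is smooth or nodal. In the third case \(\bmu_m\) fixes the singular point, which contradicts the freeness of the action on the punctured space \(\widetilde{\mathcal X}\).
\end{proof}

\subsection{Orders of vanishing on the special fiber}

The surface \(\mathcal E_k/\bmu_m\) over \(k[[u]]\) has \(X\) as its only singularity. The closed fiber of its minimal resolution is \(\Phi+mG\), where \(G\) now denotes the completed curve, which is a \((-1)\)-curve. Blowing down gives a regular model \(S\) whose closed fiber is the reduced cuspidal curve \(F\). The form \(\eta\wedge du/u\) has divisor \(-Z-G\), so \(\eta\) generates the relative dualizing sheaf of \(S\). Since \(p\ne2,3\), the surface \(S\) is elliptic with a fiber of type II, and the reduction of \eqref{eq:weierstrass} is its minimal equation. Thus
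\begin{equation}\label{eq:typeII}
 \ord_u\bar A\ge1,\qquad\ord_u\bar B=1.
\end{equation}

The image \(\sigma(w)\) of \(\sigma_1\) in \(S\) is a branch through the cusp. It passes through all the centers of the blow-ups, and its final strict transform is transverse to \(G\). Let \(\alpha,\beta\ge1\) be its intersection multiplicities with \(C\) and \(L\) at the point \(C\cap L\). Then
\[
 m=6\alpha+n\beta.
\]
Put \(d=m/n\). This is an integer, and \(d>\alpha\).

\begin{lemma}\label{lem:orders}
If \(\zeta\notin\bmu_d\), then \(\ord_w\bar x_\zeta\ge m/3\). If \(\zeta\in\bmu_d\setminus\{1\}\), then
\[
 \ord_w\bar x_\zeta=2e_\zeta,\qquad 1\le e_\zeta\le\alpha<m/6,
\]
and \(e_\zeta=\alpha\) if and only if \(\zeta^\alpha\ne1\).
\end{lemma}

\begin{proof}
The functions \(x,y,u\) on \(S\) vanish to orders \(2,3,6\) along \(C\). A local equation \(\xi\) of \(C\) at \(C\cap L\) is
\[
 \frac yx\quad(n=1,2),\qquad\frac{x^2}y\quad(n=3),\qquad
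 \frac{y/x}{y^2/x^3-c_0}\quad(n=6),
\]
where \(c_0\) is the value of \(y^2/x^3\) at the center of the first operation. Fix a sixth root of \(u\). The coordinates \(\sX=x/u^{1/3}\) and \(\sY=y/u^{1/2}\) give a model with good reduction. According as \(n=1,2,3,6\), the point \(\sigma(w)\) reduces to the origin, to a point with \(\sX=0\), to a point with \(\sY=0\), or to a point with \(\sX\sY\ne0\). In each case \(\theta=u^{1/6}/\xi\) is a local parameter at that point.

Replacing \(\sigma(w)\) by \(\sigma(\zeta w)\) multiplies a finite nonzero reduction of \(\sX\) by \(\zeta^{m/3}\), and a finite nonzero reduction of \(\sY\) by \(\zeta^{m/2}\). So the two points have the same reduction exactly when \(\zeta^d=1\). If their reductions differ, then \(\sX\) is integral at their difference, which gives the first assertion.

If their reductions agree, the formal group parameter of their difference has order
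\[
 \ord_w\bigl(\theta(\sigma(\zeta w))-\theta(\sigma(w))\bigr)=\frac m6-e_\zeta,
 \qquad
 e_\zeta:=-\ord_w\Bigl(\frac1{\xi(\zeta w)}-\frac1{\xi(w)}\Bigr).
\]
Hence \(\ord_w\bar x_\zeta=2e_\zeta\), and this order is positive. The remaining assertions follow from \(\ord_w\xi(w)=\alpha\).
\end{proof}

\section{Reduction on nonarchimedean discs}\label{sec:discs}

Let \(\Omega\) be the completed algebraic closure of the fraction field of \(V\). We regard elements of \(V[[w]]\) as functions on the open unit disc over \(\Omega\). For a closed subdisc \(D\), write \(|\cdot|_D\) for the supremum norm, and put
\[
 \rho(D)=\max\bigl(|A|_D^{1/4},|B|_D^{1/6}\bigr),\qquad
 \rho_0=\max\bigl(|A(0)|^{1/4},|B(0)|^{1/6}\bigr).
\]
By Lemma~\ref{lem:nonzero}, \(\rho_0>0\). By \eqref{eq:typeII}, \(\rho(D)<1\) and
\begin{equation}\label{eq:lipschitz}
 |A(u)-A(u')|\le|u-u'|=|B(u)-B(u')|.
\end{equation}
In particular,
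\begin{equation}\label{eq:rho}
 \rho(\{|w|\le r\})=\max(\rho_0,r^{m/6}).
\end{equation}

Suppose that the radius of \(D\) lies in \(|\Omega^\times|\), and let \(T\) identify \(D\) with the closed unit disc. Divide \(x,y,A,B\) by the second, third, fourth, and sixth powers of a scalar of absolute value \(\rho(D)\). Denote the results by \(\sX,\sY,\sA,\sB\). In this section a bar over such a normalized function denotes its reduction in \(k[T]\).

\subsection{Discs with nodal reduction}

By \eqref{eq:lipschitz}, we have \(\diam u(D)\le\rho(D)^6<\rho(D)^4\). Hence \(\bar\sA\) is constant. Since \(m\) is invertible in \(k\), the map \(u=w^m\) has degree \(m\) on \(D\) if \(0\in D\), and degree one otherwise. So \(\bar\sB\) is constant, or it has degree \(1\) or \(m\).

Call \(D\) \emph{nodal} if \(\bar\sB\) is constant and \(4\bar\sA^3+27\bar\sB^2=0\). Put \(\Delta=4A^3+27B^2\). On a nodal disc we have \(\diam u(D)<\rho(D)^6\) and \(|d\Delta/du|=\rho(D)^6\). It follows that
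\begin{equation}\label{eq:injective}
 \text{\(\Delta\) is injective on the open \(u\)-disc of radius \(\rho(D)^6\) containing \(u(D)\).}
\end{equation}
By Hensel's lemma the normalized equation takes the form
\[
 \sY^2=\bigl((\sX-\gamma)^2-\delta\bigr)(\sX+2\gamma).
\]
Here \(\gamma\) and \(\delta\) are functions of \(u\), the reduction \(\bar\gamma\) is a nonzero constant, \(|\delta|_D<1\), and \(\delta\) has the same zeros as \(\Delta\). Fix a square root \(\lambda\) of \(3\gamma\).

Let \((\sX,\sY)\) be a point over \(D\) with \(|\sX|_D\le1\). On a residue class of \(D\) where it reduces to the node, define
\begin{equation}\label{eq:U}
 U_\pm=\sX-\gamma\pm\frac{\sY}{\sqrt{\sX+2\gamma}},\qquad\text{so that}\quad U_+U_-=\delta.
\end{equation}
The square root is the one congruent to \(\lambda\). If \(\bar\sX\) is nonconstant, then \(\bar\sX+2\bar\gamma=H^2\) and \(\bar\sY=H(\bar\sX-\bar\gamma)\) for a nonconstant \(H\in k[T]\). In that case put
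\begin{equation}\label{eq:g}
 g=\frac{H+\bar\lambda}{H-\bar\lambda}.
\end{equation}

\begin{lemma}\label{lem:zeros}
Suppose that \(\bar\sX\) is nonconstant. A zero or pole of \(g\) of order \(j\) determines a residue class of \(D\) containing at least \(j\) zeros of \(\Delta\). Moreover, \(D=\{|w|\le|c|\}\), where \(c^m\) is nonzero and is the unique zero of \(\Delta\) with \(|u|<\rho_0^6\).
\end{lemma}

\begin{proof}
At a zero of \(g\), the function \(U_+\) reduces to zero and \(U_-\) reduces to \(2(H^2-\bar\lambda^2)\). At a pole their roles are exchanged. By Weierstrass preparation, one of the two functions has exactly \(j\) zeros in the residue class. These are zeros of \(\delta\) by \eqref{eq:U}.

Since \(g\) has both a zero and a pole, \(\Delta\) vanishes in two different residue classes. By \eqref{eq:injective}, these zeros have the same image \(c^m\) under \(u\). Hence \(0\in D\), \(c\ne0\), and the radius of \(D\) is \(|c|\). Finally \(\rho(D)=\rho_0\) and \(|c|^m<\rho_0^6\), so uniqueness follows from \eqref{eq:injective}.
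\end{proof}

\subsection{Equality of the orders}

\begin{proposition}\label{prop:equal}
There is a nodal disc \(D=\{|w|\le|c|\}\) such that, for every \(\zeta\in\bmu_d\setminus\{1\}\), all the zeros of \(x_\zeta\) lie in \(D\) and \(|x_\zeta|_D=\rho_0^2\). Consequently all the \(e_\zeta\) are equal.
\end{proposition}

\begin{proof}
Fix \(\zeta\). The function \(x_\zeta\) has \(2e_\zeta\) zeros. Let \(w_1\) be one of them, and let \(D_r\) be the closed disc of radius \(r\) about \(w_1\). For \(r\) close to \(1\),
\[
 |x_\zeta|_{D_r}=r^{2e_\zeta}>r^{m/3}=\rho(D_r)^2.
\]
For small \(r\) we have \(|x_\zeta|_{D_r}\le r<\rho(D_r)^2\). Indeed, \(\rho(D_r)\ge\rho_0\) if \(w_1=0\), and \(\rho(D_r)^6\ge r|w_1|^{m-1}\) otherwise. Let \(D=D_r\) for the largest \(r\) with \(|x_\zeta|_{D_r}\le\rho(D_r)^2\). Both sides are piecewise monomial in \(r\), so this radius lies in \(|\Omega^\times|\).

On \(D\), the point \(P_{\zeta,1}\) reduces to a polynomial solution of
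\[
 \bar\sY^2=\bar\sX^3+\bar\sA\bar\sX+\bar\sB,\qquad(\bar\sA,\bar\sB)\ne(0,0).
\]
The degree of a reduction is the right logarithmic slope of the corresponding norm. The maximality of \(r\) therefore shows that \(\bar\sX\) is nonconstant and that \(3\deg\bar\sX>\deg\bar\sB\). Since \(\deg\bar\sX\le2e_\zeta<m/3\), we cannot have \(\deg\bar\sB=m\). If \(\deg\bar\sB=1\), the equation defines a rational elliptic surface with a fiber of type \(\mathrm{II}^*\) at infinity. Its Mordell--Weil group is trivial~\cite{Shioda}, so this case is impossible too. Thus \(\bar\sB\) is constant. A smooth cubic receives no nonconstant map from a rational curve, so \(D\) is nodal.

By Lemma~\ref{lem:zeros}, \(D=\{|w|\le|c|\}\), and this disc depends neither on \(\zeta\) nor on \(w_1\). It therefore contains every zero of \(x_\zeta\). By Weierstrass preparation,
\[
 |c|^{2e_\zeta}=|x_\zeta|_D=\rho_0^2.
\]
Since \(0<|c|<1\), this determines \(e_\zeta\).
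\end{proof}

From now on \(D\) is this disc, \(T=w/c\), and \(e\) is the common value of the \(e_\zeta\). The zeros of \(\Delta\) in \(D\) are the points \(ct\) with \(t\in\bmu_m\), and they are simple.

\begin{lemma}\label{lem:far}
If \(\zeta\notin\bmu_d\), then \(|x_\zeta|_D\le\rho_0^2\), and the reduction of \(P_{\zeta,1}\) on \(D\) is constant.
\end{lemma}

\begin{proof}
Write \(|\cdot|_r\) for the norm on \(\{|w|\le r\}\). We claim that \(|x_\zeta|_r\le r^{m/3}\) whenever \(r^m>\rho_0^6\). This holds for \(r\) near \(1\) by Lemma~\ref{lem:orders}. Suppose that it fails somewhere, and take the upper endpoint \(r\) of a maximal interval on which it fails. On the disc of radius \(r\) the reduction satisfies \(\bar\sY^2=\bar\sX^3+b_1T^m\) with \(b_1\ne0\), and \(\bar\sX\) has a nonzero term of degree less than \(m/3\). Then \((\bar\sX/T^{m/3},\bar\sY/T^{m/2})\) is a nonconstant map from a rational curve to a smooth cubic. This contradiction proves the claim.

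By continuity \(|x_\zeta|\le\rho_0^2\) on the disc \(|w|^m\le\rho_0^6\). This disc is strictly larger than \(D\), so the reduction on \(D\) is constant.
\end{proof}

\subsection{The difference set}

\begin{proposition}\label{prop:difference}
The group \(\bmu_d\) contains a lacunary difference set of order \(e\).
\end{proposition}

\begin{proof}
For \(\zeta/\zeta'\in\bmu_d\setminus\{1\}\), let \(g_{\zeta,\zeta'}\) be the function \eqref{eq:g} attached to \(P_{\zeta,\zeta'}\). By Proposition~\ref{prop:equal}, the polynomial \(H\) has degree \(e\). Hence \(g_{\zeta,\zeta'}\) has degree \(e\), and \(g_{\zeta,\zeta'}-1\) vanishes to order \(e\) at infinity. By Lemma~\ref{lem:zeros}, its zeros and poles are simple and lie in \(\bmu_m\).

The fiber over \(w=c\) is a nodal cubic over \(\Omega\). Since the zero of \(\delta\) is simple, \eqref{eq:U} shows that no \(P_{\zeta,\zeta'}\) passes through its node. The function
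\[
 \varphi=\frac{\sY+\lambda(\sX-\gamma)}{\sY-\lambda(\sX-\gamma)}
\]
identifies its smooth locus with the group \(\Omega^\times\). Put \(\kappa=|\delta|_D\). There is then a function \(v\colon\bmu_m\to\mathbb R\) with
\[
 |\varphi(P_{\zeta,\zeta'}(c))|=\kappa^{-(v(\zeta)-v(\zeta'))}.
\]

We compute this absolute value. It equals \(1\) if the point does not reduce to the node on the residue class of \(c\). Otherwise one of the functions \(U_\pm\) vanishes at \(c\). Call it \(U'\), and call the other one \(U\). Then \(U\) has no zero on the residue class, so it has constant absolute value \(\kappa/\|U'\|\), where \(\|U'\|\le1\) is the supremum norm on that class. At \(c\) we have \(|U|=|\sX-\gamma|\). It follows that \(|\varphi|=|U|\) if \(U'=U_+\), and \(|\varphi|=|U|^{-1}\) if \(U'=U_-\).

If \(\zeta/\zeta'\in\bmu_d\), the proof of Lemma~\ref{lem:zeros} gives \(\|U'\|=1\), with \(U'=U_-\) at a zero of \(g_{\zeta,\zeta'}\) and \(U'=U_+\) at a pole. If \(\zeta/\zeta'\notin\bmu_d\), Lemma~\ref{lem:far} gives \(\|U'\|<1\). Thus
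\begin{equation}\label{eq:v}
\begin{aligned}
 v(\zeta)-v(\zeta')&=\ord_{T=1}g_{\zeta,\zeta'}\in\{0,\pm1\}&&\text{if }\zeta/\zeta'\in\bmu_d\setminus\{1\},\\
 |v(\zeta)-v(\zeta')|&<1&&\text{if }\zeta/\zeta'\notin\bmu_d.
\end{aligned}
\end{equation}
By \eqref{eq:equivariance}, for \(\zeta\in\bmu_d\setminus\{1\}\) and \(t\in\bmu_m\) we also have
\[
 \ord_{T=t}g_{\zeta,1}=v(\zeta t)-v(t).
\]
So \(v\) is nonconstant on some coset of \(\bmu_d\). By \eqref{eq:v}, there is only one such coset, and on it \(v\) takes two values that differ by one. After multiplying \(c\) by a root of unity, we may assume that this coset is \(\bmu_d\).

Let \(I\subset\bmu_d\) be the set where \(v\) takes the larger value. Put \(\ell=|I|\) and \(f=\prod_{t\in I}(T-t)\). Comparing divisors and values at infinity gives
\[
 g_{\zeta,1}(T)=\zeta^{-\ell}f(\zeta T)/f(T).
\]
Since this function has degree \(e\), the set \(I\) is a difference set of order \(e\). Write \(f=T^\ell+f_jT^{\ell-j}+\cdots\) with \(j\ge1\) and \(f_j\ne0\). As \(j\le\ell<d\), some \(\zeta\in\bmu_d\) has \(\zeta^j\ne1\). For this \(\zeta\), the function \(g_{\zeta,1}-1\) vanishes to order exactly \(j\) at infinity. Hence \(j=e\), and \(I\) is lacunary.
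\end{proof}

\begin{lemma}\label{lem:power}
If \(\bmu_d\) contains a lacunary difference set \(I\) of order \(e\ge2\), then \(p>0\) and \(e\) is a power of \(p\).
\end{lemma}

\begin{proof}
Put \(\pi_j=\sum_{t\in I}t^j\), using Teichm\"uller representatives in \(W(k)\) if \(p>0\). The difference set property gives
\[
 \pi_j\pi_{-j}=e\qquad(d\nmid j).
\]
If \(p=0\), lacunarity gives \(\pi_1=0\), a contradiction. If \(p>0\), then \(\prod_{t\in I}(1-tz)\equiv1\) modulo \((p,z^e)\). Taking logarithms shows that \(\pi_j\in pjW(k)\) for \(0<j<e\). Let \(p^a\) be the exact power of \(p\) dividing \(e\). If \(p^a<e\), then \(j=p^a\) gives \(p^{a+1}\mid e\). Hence \(e=p^a\).
\end{proof}

\section{Integral points from a difference set}\label{sec:construction}

Assume the hypotheses of Theorem~\ref{thm:existence}. Put \(m=d\), let \(c\) be a uniformizer of \(V\), and put \(\varepsilon=c^{m-6e}\). Then \(c^e\) divides both \(\varepsilon\) and \(p\). Consider the elliptic curve
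\begin{equation}\label{eq:curve}
 y^2=x^3+c^{2e}x^2+w^m-c^m.
\end{equation}

\begin{proposition}\label{prop:points}
We have \(\gcd(m,e)=1\). The curve \eqref{eq:curve} has points \(P_{\zeta,\zeta'}\), for distinct \(\zeta,\zeta'\in\bmu_m\), with coordinates in the maximal ideal of \(V[[w]]\). With \(P_{\zeta,\zeta}=0\), they satisfy \eqref{eq:equivariance} and
\[
 P_{\zeta,\zeta'}+P_{\zeta',\zeta''}=P_{\zeta,\zeta''}.
\]
Modulo \(c\), they are the differences \(\sigma(\zeta w)-\sigma(\zeta'w)\) for a point \(\sigma(w)\) of \(y^2=x^3+w^m\) with \(\ord_wx=2e\) and \(\ord_wy=3e\).
\end{proposition}

\begin{proof}
Put \(T=w/c\), \(\sX=x/c^{2e}\), and \(\sY=y/c^{3e}\). The equation becomes
\[
 \sY^2=\sX^3+\sX^2+\nu,\qquad\nu=\varepsilon(T^m-1).
\]
Let \(R\) be the \(c\)-adic completion of \(V((T^{-1}))\). It is a complete discrete valuation ring with residue field \(k((T^{-1}))\). Let \(R_+\subset R\) be the \(c\)-adic completion of \(V[T]\). Let \(R_-\subset R\) consist of the series \(\sum r_jT^j\) with \(r_j\in c^jV\) for \(j>0\). The ring \(R_-\) is complete and local, with maximal ideal \((w,T^{-1})\), and
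\[
 R_+\cap R_-=V[[w]].
\]
We shall find a point \(Q\) over \(R\) such that the differences of its conjugates have coordinates in both subrings.

\emph{The polynomial.} Lift \(I\) to roots of unity in \(V\), and put \(\ell=|I|\) and \(f=\prod_{t\in I}(T-t)\). For \(\zeta\ne1\) write
\[
 \zeta^{-\ell}f(\zeta T)/f(T)=a_\zeta/b_\zeta,
\]
where \(a_\zeta\) and \(b_\zeta\) are coprime monic divisors of \(T^m-1\) of degree \(e\). Let \(f_e\in k\) be the coefficient of \(T^{\ell-e}\) in \(\bar f\). Lacunarity gives \(\bar a_\zeta-\bar b_\zeta=f_e(\zeta^{-e}-1)\), and this constant is nonzero by coprimality. Thus \(f_e\ne0\) and \(\gcd(m,e)=1\).

\emph{Uniformization.} Over \(\mathbb Z[1/6][[\nu]]\), the curve is a Tate curve whose parameter \(\mathsf q\) is a unit multiple of \(\nu\); see \cite[Chapter~V]{Silverman}. Up to an integral change of coordinates, the point with parameter \(\varphi\) has coordinates
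\begin{equation}\label{eq:tate}
 \frac{\varphi}{(1-\varphi)^2}+\cdots,\qquad\frac{\varphi^2}{(1-\varphi)^3}+\cdots,
\end{equation}
where the omitted terms are integral power series in \(\mathsf q\), \(\mathsf q\varphi\), and \(\mathsf q/\varphi\).

Put \(z_0=(f-T^\ell)/(f+T^\ell)\in T^{-1}V[[T^{-1}]]\). For \(z\in z_0+cR\), Hensel's lemma gives a unique point \(Q(z)\) over \(R\) with \(\sX=z\sY\) and \(\sX\equiv z^{-2}-1\pmod\varepsilon\). With a suitable choice of sign in the uniformization, its Tate parameter is
\[
 \varphi(z)=\frac{1+z}{1-z}\,\bigl(1+\varepsilon\psi(z)\bigr),
\]
where \(\psi\) is a power series in \(z-z_0\) with coefficients in \(R\). Indeed, on the relevant residue class, \(\sX/\sY\) is an integral power series in the parameter, congruent to \((\varphi-1)/(\varphi+1)\) modulo \(\varepsilon\), and this series can be inverted.

\emph{The point \(Q\).} The decomposition \(R=T^{-1}V[[T^{-1}]]\oplus R_+\) gives, by successive approximation, a unique factorization \(h=h_-h_+\) of each \(h\in1+c^jR\), \(j\ge1\), with
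\[
 h_-\in1+c^jT^{-1}V[[T^{-1}]],\qquad h_+\in1+c^jR_+.
\]
Define a map \(z\mapsto z'\) of \(z_0+\varepsilon T^{-1}V[[T^{-1}]]\) to itself by
\[
 \frac{1+z'}{1-z'}=\frac{T^{-\ell}f}{(1+\varepsilon\psi(z))_-}.
\]
It is a \(c\)-adic contraction. Let \(z\) be its fixed point, and put \(Q=Q(z)\). Then
\begin{equation}\label{eq:Q}
 \varphi(z)=T^{-\ell}f\,h\qquad\text{for some }h\in1+\varepsilon R_+.
\end{equation}
Let \(Q_\zeta\) be obtained from \(Q\) by the substitution \(T\mapsto\zeta T\), and put \(P_{\zeta,\zeta'}=Q_\zeta-Q_{\zeta'}\). These points satisfy the two required identities.

\emph{Integrality over \(R_+\).} By \eqref{eq:Q}, the Tate parameter of \(P_{\zeta,1}\) is \(\varphi=h'a_\zeta/b_\zeta\) with \(h'\in1+\varepsilon R_+\). The element \(b_\zeta-h'a_\zeta\) is a unit of \(R_+\), because its reduction is a nonzero constant. Also \(\mathsf q\varphi^{\pm1}\in\varepsilon R_+\), because \(a_\zeta\) and \(b_\zeta\) divide \(T^m-1\). By \eqref{eq:tate}, the coordinates \(\sX,\sY\) of \(P_{\zeta,1}\) lie in \(R_+\).

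\emph{Integrality over \(R_-\).} For \(0<j<e\), the coefficient of \(T^{-j}\) in \(z\) lies in \((p,\varepsilon)\subset c^eV\). So \(T^ez\) is a unit of \(R_-\), with residue \(f_e/2\). In the coordinates \(x'=x/w^{2e}\) and \(y'=y/w^{3e}\), the curve is
\[
 y'^2=x'^3+T^{-2e}x'^2+w^{m-6e}-\varepsilon T^{-6e}.
\]
This equation is defined over \(R_-\), and its reduction is the cuspidal cubic. By Hensel's lemma, \(Q_\zeta\) is an \(R_-\)-point of this curve. It reduces to the smooth point with \(x'/y'=\zeta^{-e}f_e/2\). These reductions are pairwise distinct, so the coordinates \(x',y'\) of each \(P_{\zeta,\zeta'}\) are units of \(R_-\).

The coordinates \(x,y\) of \(P_{\zeta,\zeta'}\) therefore lie in the maximal ideal of \(V[[w]]\). For the last assertion, take \(\sigma\) to be the image of \(Q\) under \(R_-\to R_-/(T^{-1})=k[[w]]\).
\end{proof}

\section{Rational homology disk smoothings}\label{sec:proofs}

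\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:graph}, the graph belongs to \(\mathcal C\) and has \(b=1\). Since \(0<\alpha<d\), some \(\zeta\in\bmu_d\) has \(\zeta^\alpha\ne1\). Lemma~\ref{lem:orders} and Proposition~\ref{prop:equal} then give \(e=\alpha\), and they give \(\zeta^e\ne1\) for all \(\zeta\in\bmu_d\setminus\{1\}\). So \(e\) is prime to \(d\), and hence to \(\beta=d-6e/n\).

It follows that the branch \(\sigma\) passes through intersection points of the fiber until the toric divisor of weights \((e,\beta)\) appears, and that it meets this divisor transversally at a free point. All later operations are of type (B-1). There are \(e-1\) of them, because \(b=1\). Since \(\Gamma\) has at least two nodes, \(e\ge2\). Thus \(\Gamma=\Gamma(n,d,e)\). Proposition~\ref{prop:difference} and Lemma~\ref{lem:power} give the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wahl}]
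The graph \(\Gamma(n,d,e)\) has two nodes. If it occurs, then \(p>0\) and \(m=nd>6e\ge6p\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We use the following theorem of Lekili--Polishchuk~\cite[Section~1]{LP}. Consider flat proper families of reduced connected Gorenstein curves of arithmetic genus one, with a generator \(\eta\) of the relative dualizing sheaf and \(m\) disjoint sections in the smooth locus that meet every component of every fiber. Over \(\mathbb Z[1/6]\), these families are represented by an affine scheme \(U_m\) of finite type. Scaling \(\eta\) gives its coordinate ring a positive grading, whose vertex is the curve of \(m\) lines through an elliptic \(m\)-fold point.

The Weierstrass coefficients, together with the coordinates of the differences of the marked points, are homogeneous functions on \(U_m\). If they all vanish, then the curve has an elliptic singular point and no two marked points lie on the same component. So their common zero locus is the vertex. By the graded Nakayama lemma, they define a finite morphism to an affine space.

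Take the curve \eqref{eq:curve} with \(\eta=dx/2y\) and with the marked points \(P_{\zeta,1}\) of Proposition~\ref{prop:points}. Since \(V[[w]]\) is normal, finiteness extends this point of \(U_m\) to a morphism \(\Spec V[[w]]\to U_m\) that sends the closed point to the vertex. Let \(\mathcal E\) be the resulting family. By \eqref{eq:equivariance}, \(\bmu_m\) acts on \(\mathcal E\), preserving \(\eta\) and permuting the sections.

After inverting \(c\), the discriminant of \eqref{eq:curve} has only simple zeros, and it does not vanish at \(w=0\). The total space of the Weierstrass model is then smooth. The sections avoid the nodes and are pairwise disjoint, since their differences are integral. So this model coincides with \(\mathcal E\) after inverting \(c\). There the action is free, because \(\bmu_m\) acts on the fiber over \(w=0\) by nontrivial translations.

It remains to identify the special fiber. Let \(S\) be the surface \(y^2=x^3+u\) over \(k[[u]]\). The branch \(\sigma\) of Proposition~\ref{prop:points} has \(n=1\), \(\alpha=e\), and \(\beta=m-6e\). Blow up along \(\sigma\) until the closed fiber consists of \(\Gamma(1,m,e)\) and the \((-1)\)-curve \(G\), and contract \(\Gamma(1,m,e)\). By Proposition~\ref{prop:graph}, the resulting singularity \(X\) is rational and primitive of index \(m\), with \(K^2+s=0\).

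Normalize this surface after the base change \(u=w^m\). The form \(\eta\wedge du/u\) has divisor \(-Z-G\) on the blow-up. The computation of Subsection~\ref{subsec:cover} therefore shows that we obtain a family in \(U_m\), marked by the points \(\sigma(\zeta w)\). It has the same generic fiber as \(\mathcal E_k\), so it equals \(\mathcal E_k\).

Hence the germ of \(\mathcal E/\bmu_m\) at its singular point is a formal smoothing of \(X\). It is the quotient of a Gorenstein germ by a tame action that is free away from the closed point. The reflexive powers of its canonical sheaf are eigensheaves of this cover. They are therefore Cohen--Macaulay and restrict to reflexive sheaves on \(X\). Finally, the smoothing is algebraizable, because versal deformations of isolated singularities are~\cite{Elkik}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:singer}]
Put \(d=(q^{r+1}-1)/(q-1)\). The map \(a\mapsto a^{q-1}\) identifies \(\mathbb F_{q^{r+1}}^\times/\mathbb F_q^\times\) with \(\bmu_d\). Let \(I\) be the image of the hyperplane of elements of trace zero over \(\mathbb F_q\). This is Singer's difference set~\cite{Singer}, and its order is \(e=q^{r-1}\). The formula for the trace gives
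\[
 \prod_{t\in I}(T-t)=\sum_{i=0}^rT^{(q^i-1)/(q-1)}.
\]
The two largest exponents differ by \(e\), so \(I\) is lacunary. Since \(d>qe\ge7e\), Theorem~\ref{thm:existence} applies.
\end{proof}

\end{document}
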